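\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\def\Res{{\rm Res}}
\def\Disc{{\rm Disc}}
\def\sqf{{\rm sqf}}
\def\IR{{\rm IR}}
\def\Hp{{\rm Hp}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}

\begin{document}
\title[Factors of Iterated Resultants]{Factoring Iterated Resultants by Quotients of Labelled Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the Poisson formula for resultants and quotients of labelled trees, we give the irreducible factorization of every $n$ times iterated resultant of generic polynomials of degree at least $n$, which was known for $n\le 2$, and we decide in all degrees when such a resultant is zero. We also prove Han's conjecture that a recursive greatest common divisor of iterated discriminants equals the multivariate discriminant.
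\end{abstract}

\maketitle

\section{Introduction}

An iterated resultant is obtained from several polynomials by eliminating one variable at a time with Sylvester's resultant. Such polynomials are produced throughout cylindrical algebraic decomposition. In 1975, Collins \cite[pp.~177--178]{Col} observed that they tend to factor when the two arguments of a resultant have a common ancestor. This raises the problem of finding all their irreducible factors, with multiplicities, for generic input.

For two eliminations the problem is solved. Van der Waerden gave informal explanations in a letter to Collins, and McCallum \cite{McC} proved the first general theorems. Bus\'e and Mourrain \cite{BM} factored completely the twice iterated resultants and discriminants of generic polynomials. In particular, they showed that $\Res_y(\Res_z(f,g),\Res_z(f,h))$ has exactly two irreducible factors when $\deg f\ge2$. Lazard and McCallum \cite{LM} studied the twice iterated discriminant under weaker genericity conditions.

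Much less is known for three or more eliminations. Davenport, England, McCallum and Uncu \cite{DE,DEMU} separated the multivariate resultant, which they call the genuine part, from the remaining spurious part, and used it to reduce degrees. To our knowledge, the spurious part has not been factored beyond two steps. For discriminants, Han \cite{Han} considered a recursive greatest common divisor over the orders of elimination, and conjectured that for a generic form it is the multivariate discriminant. He proved one divisibility in even degree, and the equality was known for quadratic forms and for ternary forms.

In this paper we treat any number $n$ of eliminations. An iterated resultant is encoded by a labelled binary tree, whose leaves are equations and whose other nodes are unknowns. We show that it is zero exactly when some quotient of the tree has no more equations than unknowns (Theorem \ref{vanish}). Otherwise, if the repeated polynomials have degree at least $n$, it is squarefree, and it has one explicit absolutely irreducible factor for each quotient with one more equation than unknowns (Theorem \ref{main}). The bound $n$ cannot be lowered. For the usual successive elimination we count the factors recursively; there are $1,2,9,134,20499$ of them for $n=1,\dots,5$ (Theorem \ref{count}). Finally, we prove Han's conjecture (Theorem \ref{han}).

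Throughout, $[n]=\{1,\dots,n\}$, and $K$ is an algebraically closed field of any characteristic.

\section{Preliminaries}

This section collects the facts on resultants and subspaces that we use, and introduces labelled forests.

\subsection{Resultants}

The resultant $\Res(G_0,\dots,G_N)$ of forms of positive degrees $\delta_0,\dots,\delta_N$ in $x_0,\dots,x_N$ is an integer polynomial in their coefficients. Over $K$ it vanishes if and only if the forms have a common zero in $\mathbb P^N$. It has degree $\prod_{l\ne k}\delta_l$ in the coefficients of $G_k$, and $\Res(x_0^{\delta_0},\dots,x_N^{\delta_N})=1$. A linear substitution $M$ multiplies it by $(\det M)^{\delta_0\cdots\delta_N}$. It changes at most by a sign if the forms are permuted, and is unchanged if a multiple of $G_l$ of degree $\delta_k$ is added to $G_k$, where $l\neq k$. See \cite[Section 5]{Jou}.

\begin{lem}[Poisson formula, {\cite[Proposition 2.7]{Jou}}]\label{poisson}
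Let $G_0,\dots,G_N$ be forms over a local ring $O$, and put $g_k=G_k|_{x_0=1}$ and $\bar G_k=G_k|_{x_0=0}$. If $\Res(\bar G_0,\dots,\bar G_{N-1})$ is a unit, then $A=O[x_1,\dots,x_N]/\langle g_0,\dots,g_{N-1}\rangle$ is a free $O$-module of finite rank, and
\[\Res(G_0,\dots,G_N)=\pm\Res(\bar G_0,\dots,\bar G_{N-1})^{\delta_N}\det(m_{g_N}\colon A\to A),\]
where $m_{g_N}$ is multiplication by $g_N$.
\end{lem}

\subsection{Labelled forests}

A \emph{forest of height $n$} is a finite nonempty rooted forest $U$ in which every leaf is at distance $n$ from its root and carries a \emph{label} $c(e)\in\{0,1,2,\dots\}$. Leaves have height $0$, and $e_h$ denotes the ancestor of height $h$ of a leaf $e$. The nodes of positive height are called \emph{vertices}. The roots are regarded as siblings of each other. We write $E(U)$ and $V(U)$ for the sets of leaves and vertices, and define the \emph{excess}
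\[\chi(U)=|E(U)|-|V(U)|.\]
Let $U_u$ be the tree formed by a node $u$ and its descendants. Then $\chi(U_u)=1$ for a leaf $u$, while for a vertex
\begin{equation}\label{rec}
\chi(U_u)+1=\sum_{w\text{ child of }u}\chi(U_w).
\end{equation}

A \emph{morphism} between forests of the same height is a map of nodes preserving heights, parents and labels. A \emph{quotient} of $U$ is the target of a surjective morphism from $U$. It is given by an equivalence relation in which equivalent nodes have the same height, equivalent parents (unless they are roots), and the same label (if they are leaves).

\begin{Def}
A forest $U$ is \emph{positive} if $\chi(U_u)\ge1$ for every node $u$. It is \emph{independent} if it is positive and $\chi(Q)\ge\chi(U)$ for every quotient $Q$. An independent tree of excess $1$ is called \emph{admissible}.
\end{Def}

Let $U$ be independent. An equivalence relation on $U_u$, or on the forest $U_u-u$, extends trivially to $U$, so these are independent too. Moreover, $U$ is \emph{reduced}, which means that sibling leaves have distinct labels. A complete binary tree is always positive of excess $1$. Hence it is admissible if and only if it has no quotient of excess at most $0$.

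\begin{lem}\label{pos}
Suppose that a forest $U$ is a union of images of independent forests under morphisms. Then $U$ is positive. If $U'\subseteq U$ is the image of a morphism, then $\chi(U')\le\chi(U)$, with equality only if $U'=U$.
\end{lem}

\begin{proof}
We prove $\chi(U_u)\ge1$ by induction on the height of $u$. Write $u=\varphi(v)$, where $\varphi\colon T\to U$ and $T$ is independent. Then $\varphi(T_v)$ is a quotient of $T_v$, so its excess is at least $1$. Its complement in $U_u$ is a disjoint union of trees $U_w$ of smaller height, and these have positive excess. This proves positivity. The complement of $U'$ in $U$ is also a disjoint union of trees $U_w$, which gives the second assertion.
\end{proof}

In particular, a quotient of an independent forest with the same excess is independent, and a morphism between admissible trees is surjective. For admissible trees we write $S\preceq T$ if there is a morphism $T\to S$. This is a partial order on isomorphism classes, and the trees $S\preceq T$ are the quotients of $T$ of excess $1$.

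\subsection{Dilworth truncation}

We need the following theorem of Lov\'asz \cite{Lov}. For arbitrary fields see \cite[Theorem 3.2]{Tan} or \cite[Section 5]{RW}.

\begin{lem}\label{lovasz}
Let $(C_v)_{v\in X}$ be finitely many nonzero subspaces of a coordinate space, all defined over a subfield $k$. Let $\alpha$ be a linear form whose coefficients are algebraically independent over $k$. Then
\[\dim\sum_{v\in X}(C_v\cap\ker\alpha)=\min_{\pi}\sum_{Y\in\pi}\Big(\dim\sum_{v\in Y}C_v-1\Big),\]
where $\pi$ runs over the partitions of $X$ into nonempty blocks.
\end{lem}

\section{Resultants of trees}

\subsection{Two lemmas on resultants}

We first use the Poisson formula to recognize simple factors.

\begin{lem}\label{simple}
Let $G_0,\dots,G_N$ be forms over $K$ whose only common zero in $\mathbb P^N$ is $p=(1,p_1,\dots,p_N)$, and let $H_k$ be a form of the same degree as $G_k$. If the matrix with rows $(H_k(p),\partial_1G_k(p),\dots,\partial_NG_k(p))$ is invertible, then $\Res(G_0+tH_0,\dots,G_N+tH_N)$ has a simple zero at $t=0$.
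\end{lem}

\begin{proof}
The forms $G_k+tH_k$ define a projective scheme over $O=K[[t]]$ whose only closed point is $p$, in the fibre $t=0$. By hypothesis they generate the maximal ideal at this point. Hence the scheme is ${\rm Spec}\,K$.

Order the forms by decreasing degree. For $k=0,\dots,N-1$ in turn, add to the $k$-th form a general combination of the later ones, with multipliers defined over $K$. The ideal does not change. So on each positive-dimensional component of $\{G_0=\dots=G_{k-1}=0\}$ some $G_l$ with $l\ge k$ is nonzero, and therefore the new $G_k$ is nonzero on it. In the end $G_0,\dots,G_{N-1}$ have finitely many common zeros. After a linear substitution, none of them lies on $x_0=0$.

By Lemma \ref{poisson}, the resultant is now a unit of $O$ times the determinant of an endomorphism of a free $O$-module with cokernel $K$. Such a determinant has order $1$ in $t$.
\end{proof}

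The next lemma extends \cite[Theorem 3.1]{BM}, which contains the case $r=s=1$.

\begin{lem}\label{compose}
Let $G_0,\dots,G_r$ be forms in $t,y,z_1,\dots,z_r$, and let $G'_0,\dots,G'_s$ be forms in $t,y,z'_1,\dots,z'_s$. Define binary forms
\[a(t,y)=\Res_{\tau,z}\big(G_k(\tau t,\tau y,z)\big),\qquad a'(t,y)=\Res_{\tau,z'}\big(G'_k(\tau t,\tau y,z')\big)\]
of degrees $\prod\deg G_k$ and $\prod\deg G'_k$. Then
\[\Res(G_0,\dots,G_r,G'_0,\dots,G'_s)=\pm\Res(a,a').\]
\end{lem}

\begin{proof}
We may take the forms generic and work over $\C$. Both sides have the same degree in the coefficients of each form. Both equal $\pm1$ when the forms are powers of $t,z_1,\dots,z_r$ and of $y,z'_1,\dots,z'_s$. So it suffices to show that they have the same zero set and that this set is irreducible.

A common zero of all the forms with $(t,y)\ne0$ gives a common root of $a$ and $a'$. A common zero with $t=y=0$ forces $a=0$ or $a'=0$. Conversely, let $(t,y)$ be a common root of $a$ and $a'$, with corresponding nonzero solutions $(\tau,z)$ and $(\tau',z')$. If $\tau\tau'\ne0$, then $(t,y,z/\tau,z'/\tau')$ is a common zero of all the forms. If, say, $\tau=0$, then $(0,0,z,0)$ is one. Thus the zero sets agree.

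The systems having a common zero with $(t,y)\ne0$ form the image of a vector bundle over an irreducible variety. A common zero with $t=y=0$ requires $r+1$ forms to meet in $\mathbb P^{r-1}$, or $s+1$ forms to meet in $\mathbb P^{s-1}$, which happens in codimension at least $2$. Since the zero set is a hypersurface, it is irreducible.
\end{proof}

\subsection{Iterated resultants and trees}

Let $f_0,\dots,f_m$ be generic polynomials in $x_1,\dots,x_n$ of total degrees $d_0,\dots,d_m\ge1$, and let $F_i(x_0,\dots,x_n)$ be their homogenizations. For a forest $U$ with labels in $\{0,\dots,m\}$, put $D(U)=\prod_{e\in E(U)}d_{c(e)}$.

\begin{Def}
Let $T$ be a complete binary tree of height $n$. Put $r_e=f_{c(e)}$ for a leaf $e$. For a vertex $v$ of height $h$ with children $v',v''$, put
\[r_v=\Res_{x_h}(r_{v'},r_{v''}),\]
where the Sylvester resultant is taken in the expected degrees $D(T_{v'})$ and $D(T_{v''})$. The polynomial at the root is the \emph{iterated resultant} of $T$.
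\end{Def}

Now let $S$ be any tree of height $n$ and excess $1$, and take a variable $y_v$ for each vertex. The \emph{system of $S$} consists of the forms $F_{c(e)}(x_0,y_{e_1},\dots,y_{e_n})$ for $e\in E(S)$. There are as many forms as variables, so we can define, up to sign,
\[R_S=\Res\big(F_{c(e)}(x_0,y_{e_1},\dots,y_{e_n})\colon e\in E(S)\big).\]

\begin{prop}\label{iter}
The iterated resultant of a complete binary tree $T$ is $\pm R_T$.
\end{prop}

\begin{proof}
We claim that for each node $v$ of height $h$,
\[r_v=\pm\Res\big(F_{c(e)}(t,y_{e_1},\dots,y_{e_h},tx_{h+1},\dots,tx_n)\colon e\in E(T_v)\big),\]
where the resultant eliminates $t$ and the $y_w$ with $w\in V(T_v)$. This is clear for a leaf. For a vertex, apply Lemma \ref{compose} with $y=y_v$ to the forms below $v'$ and the forms below $v''$. By induction, $a(1,x_h)=\pm r_{v'}$ and $a'(1,x_h)=\pm r_{v''}$, which proves the claim.
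\end{proof}

\subsection{Linear systems on forests}

Let $q\colon T\to S$ be a morphism of forests of height $n$. Given scalars $a=(a_{s,h})$ for $s\in E(S)$ and $h\in[n]$, and variables $z_s$ for $s\in E(S)$, consider the linear forms
\begin{equation}\label{ell}
\ell_e=z_{q(e)}+\sum_{h=1}^n a_{q(e),h}\,y_{e_h},\qquad e\in E(T).
\end{equation}
Later the $a_{s,h}$ will be partial derivatives of the $f_i$, and we will not be able to choose them freely. We call a linear subspace $\A\subseteq K^{E(S)\times[n]}$ \emph{rich} if the following holds. For every vertex $u$ of $S$, of height $h$ say, and every $s\in E(S_u)$, there is $a\in\A$ such that
\[a_{s',h}=\delta_{s,s'}\quad\text{and}\quad a_{s',k}=0\qquad\text{for all } s'\in E(S_u) \text{ and } k<h.\]

\begin{lem}\label{rank}
Let $T$ be independent and let $\A$ be rich. Then for $a$ in a dense open subset of $\A$, the forms \eqref{ell} are linearly independent. If $T$ is admissible, then for such $a$ there is also $b\in K^{E(S)}$ such that they remain independent after the substitution $z_s=b_sx_0$.
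\end{lem}

\begin{proof}
We work over the function field of $\A$, with $a$ the generic point. For a node $v$ of $T$, let $M_v$ be the space of vectors $(\lambda_e)_{e\in E(T_v)}$ such that $\sum\lambda_e\ell_e$ contains no $y_w$ with $w\in V(T_v)$. Let $q_*\lambda$ be the vector of coefficients of the $z_s$ in this sum, and put $\Lambda_v=q_*M_v$. We prove two statements by induction on $h$.
\begin{enumerate}
\item[(a)] $\dim M_v=\chi(T_v)$ for every node $v$ of height $h$.
\item[(b)] For every nonempty set $X$ of nodes of height $h$, the forest $T_X=\bigsqcup_{v\in X}T_v$ has a quotient of excess at most $\dim\sum_{v\in X}\Lambda_v$.
\end{enumerate}
The space $\Lambda_v$ is supported on $E(S_{q(v)})$. So in (b) we can treat the fibres of $q$ separately, and assume that $q(X)$ is a single node $u$. For $h=0$, (a) is clear, and (b) follows by identifying all leaves in $X$.

Let $h\ge1$ and $q(v)=u$. Let $C_v$ be the sum of the $\Lambda_w$ over the children $w$ of $v$, and let $\alpha$ be the linear form with coefficients $a_{s,h}$ for $s\in E(S_u)$. Then
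\[M_v=\Big\{\lambda\in\bigoplus_wM_w\colon\alpha(q_*\lambda)=0\Big\},\qquad \Lambda_v=C_v\cap\ker\alpha.\]
The space $C_v$ is defined over the field $K_u=K(a_{s,k}\colon s\in E(S_u),\,k<h)$. By richness, the coefficients of $\alpha$, as linear functions on $\A$, are linearly independent modulo the span of the generators of $K_u$. Hence they are algebraically independent over $K_u$.

Each $T_w$ is independent, so (b) for $\{w\}$ gives $\Lambda_w\ne0$. Thus $C_v\neq 0$, and $\alpha$ does not vanish on $C_v$. Together with \eqref{rec}, this gives (a). By Lemma \ref{lovasz}, there is a partition $\pi$ of $X$ with
\[\dim\sum_{v\in X}\Lambda_v=\sum_{Y\in\pi}\Big(\dim\sum_{v\in Y}C_v-1\Big).\]
For each block $Y$, apply (b) to the set of all children of nodes in $Y$, and then identify the nodes of $Y$. We get a quotient of $T_Y$ of excess at most $\dim\sum_{v\in Y}C_v-1$. Their disjoint union proves (b).

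Now let $X$ be the set of roots, and put $M=\bigoplus_{v\in X}M_v$. By (a), (b) and the independence of $T$,
\[\dim q_*M\ge\chi(T)=\dim M.\]
So $q_*$ is injective on $M$, that is, the $\ell_e$ are independent. Also, their $y$-parts have rank $|E(T)|-\dim M=|V(T)|$. Both properties hold on a dense open subset of $\A$. If $\chi(T)=1$, then at such a point the relations among the $y$-parts are spanned by one vector $\lambda$, and $q_*\lambda\ne0$. Any $b$ with $\sum_sb_s(q_*\lambda)_s\ne0$ has the required property.
\end{proof}

Let $\Pi$ be the tree with one vertex of each height and one leaf for each label in use. Every forest maps to $\Pi$, and the whole space $K^{E(\Pi)\times[n]}$ is rich.

\begin{cor}\label{unique}
There is at most one morphism between two independent forests.
\end{cor}

\begin{proof}
Suppose that $\varphi,\psi\colon T\to S$ are distinct. Apply Lemma \ref{rank} to $T\to\Pi$ and $S\to\Pi$ with the same $a$. Take a node $v$ of maximal height with $\varphi(v)\ne\psi(v)$. As $\chi(T_v)\ge1$, some nontrivial combination $\ell$ of the $\ell_e$ with $e\in E(T_v)$ contains no $y_w$ with $w\in V(T_v)$. By independence $\ell\ne0$.

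The maps $\varphi$ and $\psi$ agree and are injective on the proper ancestors of $v$. So the substitutions $y_w\mapsto y_{\varphi(w)}$ and $y_w\mapsto y_{\psi(w)}$ send $\ell$ to the same nonzero form. It is a combination of the forms indexed by $E(S_{\varphi(v)})$, and also of those indexed by the disjoint set $E(S_{\psi(v)})$. This contradicts the independence of the forms of $S$.
\end{proof}

\begin{thm}\label{vanish}
Let the degrees $d_i\ge1$ be arbitrary. If $T$ is admissible, then $R_T$ is nonzero over every field. The iterated resultant of a complete binary tree is identically zero if and only if the tree has a quotient of excess at most $0$.
\end{thm}

\begin{proof}
Let $T$ be admissible, and take $a$ and $b$ from Lemma \ref{rank} for $T\to\Pi$. For $F_i=(b_ix_0+\sum_ha_{i,h}x_h)^{d_i}$ the system of $T$ has no nontrivial zero, so $R_T\neq0$ over $K$.

Conversely, let $Q$ be a quotient of $T$ with $\chi(Q)\le0$. For any $F_i$, the forms attached to the leaves of $Q$ are at most $|V(Q)|$ forms in $|V(Q)|+1$ variables. They have a nontrivial zero, which pulls back to one of the system of $T$. Hence $R_T=0$. Proposition \ref{iter} completes the proof.
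\end{proof}

\section{Factorization of iterated resultants}

In this section, admissible trees have height $n$, and $W$ is the vector space of tuples $f=(f_0,\dots,f_m)$ over $K$ with $\deg f_i\le d_i$. We impose the following condition on a tree. It passes to quotients, and it always holds if all $d_i\ge n$.

\medskip
\textbf{Assumption 1}. \emph{Every label $i$ that occurs on more than one leaf satisfies $d_i\ge n$.}

\subsection{Patterns of solutions}

A \emph{placement} of a forest $U$ of height $h$ is a map $p\colon V(U)\to K$. It assigns to each leaf the point $p(e)=(p(e_1),\dots,p(e_h))$. It is a \emph{solution} for a tuple $g$ of polynomials in $x_1,\dots,x_h$ if $g_{c(e)}(p(e))=0$ for all leaves $e$. It is \emph{proper} if sibling vertices have distinct values. If $U$ is reduced and $p$ is proper, then distinct leaves with the same label have distinct points.

Given any placement, identify two vertices of the same height if they, and their corresponding ancestors, have equal values. Identify two leaves if they have the same label and the same point. The resulting quotient is the \emph{pattern} of $p$. It is reduced, and $p$ descends to a proper placement of it.

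We use the standard separating products for points arranged in a tree (see, e.g., \cite{Lun}). Positivity bounds their degrees.

\begin{lem}\label{sep}
Let $p$ be a proper placement of a positive forest $U$ of height $h\ge1$, and let $e$ be a leaf. There is a polynomial of degree at most $h+\chi(U)-2$ which equals $1$ at $p(e)$ and vanishes at all other points of the placement.
\end{lem}

\begin{proof}
Take the product of the factors $x_k-p(w)$, over $k\in[h]$ and all siblings $w\ne e_k$ of $e_k$. It vanishes at all points of the placement except $p(e)$. Let $\sigma_k$ be the number of these siblings of height $k$. By positivity and \eqref{rec},
\[\chi(U)\ge\chi(U_{e_h})+\sigma_h,\qquad \chi(U_{e_{k+1}})+1\ge\chi(U_{e_k})+\sigma_k\quad(1\le k<h).\]
Adding these inequalities and using $\chi(U_{e_1})\ge1$, we get $\sum\sigma_k\le h+\chi(U)-2$.
\end{proof}

\begin{lem}\label{codim}
Let $U$ be a positive reduced forest of height $h\le n$ with $\chi(U)\ge2$, in which each label with $d_i<n$ occurs at most twice. Among the tuples $g$ of polynomials in $x_1,\dots,x_h$ with $\deg g_i\le d_i$, those having a proper solution on $U$ lie in a closed set of codimension at least $2$.
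\end{lem}

\begin{proof}
For $h=0$, two different constants $g_i$ must vanish, so let $h\ge1$. Suppose that $\chi(U)\ge3$. Choose a leaf, and let $u$ be the highest node with $\chi(U_u)=1$ among this leaf and its ancestors. Deleting $U_u$ lowers $\chi(U)$ by one. It also lowers by one the excess at each proper ancestor of $u$, which was at least $2$. Hence no vertex becomes childless, and we obtain a positive reduced forest. Proper solutions restrict to it. So we may assume that $\chi(U)=2$.

For a fixed proper placement, the linear conditions $g_{c(e)}(p(e))=0$ are independent. Indeed, for labels with $d_i\ge n$ we use Lemma \ref{sep}, and any other label has at most two points, which a linear polynomial separates. So the pairs $(g,p)$ with $p$ a proper solution form a vector bundle over the space of proper placements. Its dimension is that of the space of tuples minus $|E(U)|-|V(U)|=2$.
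\end{proof}

\begin{prop}\label{generic}
Let $T$ and $T'$ be admissible trees satisfying Assumption 1. There is a closed set $\B\subset W$ of codimension at least $2$ such that for $f\notin\B$:
\begin{enumerate}
\item[(i)] the system of $T$ has no nontrivial zero with $x_0=0$;
\item[(ii)] any solutions $p$ on $T$ and $p'$ on $T'$ have isomorphic patterns, and these are admissible;
\item[(iii)] if moreover $T=T'$, then $p=p'$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Given such a zero, choose a vertex $v$ of maximal height $h$ with $y_v\ne0$, and scale so that $y_v=1$. The polynomials
\[g_i=F_i(0,x_1,\dots,x_{h-1},1,0,\dots,0)\]
then have a solution on the independent forest $T_v-v$. Its pattern is positive by Lemma \ref{pos}, and has excess at least $\chi(T_v)+1\ge2$. The linear map $f\mapsto g$ is surjective, and there are finitely many choices of $v$ and of the pattern. By Lemma \ref{codim}, all such $f$ lie in a closed set of codimension at least $2$.

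(ii) Let $U$ be the pattern of the solution $p\sqcup p'$ on $T\sqcup T'$. It is positive by Lemma \ref{pos}, and each label with $d_i<n$ occurs in it at most twice. By Lemma \ref{codim}, we can enlarge $\B$ so that $\chi(U)=1$ whenever $f\notin\B$. The images of $T$ and $T'$ in $U$ are the patterns of $p$ and $p'$, and have excess at least $1$. By Lemma \ref{pos}, both equal $U$. So $U$ is a quotient of $T$ of excess $1$, and is admissible.

(iii) The two morphisms $T\to U$ coincide by Corollary \ref{unique}, and $p,p'$ are the pullbacks along them of one placement of $U$.
\end{proof}

\subsection{The irreducible factors}

Let $\mu$ be the M\"obius function of the order $\preceq$. For an admissible tree $S$ define
\begin{equation}\label{delta}
\Delta_S=\prod_{Q\preceq S}R_Q^{\,\mu(Q,S)},\qquad \omega(S)=\sum_{Q\preceq S}\mu(Q,S)D(Q).
\end{equation}
By Theorem \ref{vanish}, $\Delta_S$ is a nonzero rational function over every field. We regard $\omega(S)$ as a polynomial in $d_0,\dots,d_m$. Let $H_S\subseteq W$ be the closure of the set of tuples having a proper solution on $S$.

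\begin{thm}\label{main}
Let $T$ be an admissible tree satisfying Assumption 1. Then
\[R_T=\pm\prod_{S\preceq T}\Delta_S.\]
Each $\Delta_S$ is a polynomial with integer coefficients, is irreducible over every algebraically closed field, and has zero set $H_S$. Its degree in the coefficients of $f_i$ is $\partial\omega(S)/\partial d_i$. Non-isomorphic admissible trees satisfying Assumption 1 give non-proportional polynomials.

In particular, under Assumption 1 a nonzero iterated resultant is squarefree, and its irreducible factors correspond bijectively to the quotients of excess $1$ of its tree.
\end{thm}

\begin{proof}
\emph{Step 1: each $H_S$ is an irreducible hypersurface.} Let $S\preceq T$, with morphism $q\colon T\to S$, and let $p$ be a proper placement of $S$. For each leaf $s$ there is a polynomial $\theta_s$ of degree at most $d_{c(s)}-1$ which equals $1$ at $p(s)$ and vanishes at the points of the other leaves with label $c(s)$. Indeed, if this label is not repeated we take $\theta_s=1$, and otherwise Lemma \ref{sep} gives degree at most $n-1$. Hence
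\[Z_S=\{(f,p)\colon p\text{ is a proper solution for }f\text{ on }S\}\]
is a vector bundle over the space of proper placements. It is irreducible of dimension $\dim W-1$.

Fix $p$, and let $\A$ be the space of all arrays $a_{s,h}=\partial_hf_{c(s)}(p(s))$ with $(f,p)\in Z_S$. We claim that $\A$ is rich. Let $u$ be a vertex of height $h$ and $s\in E(S_u)$. Take
\[f_{c(s)}=(x_h-p(u))\,\theta_s,\qquad f_i=0\quad(i\ne c(s)).\]
Then $(f,p)\in Z_S$. The factor $x_h-p(u)$ vanishes at $p(s')$ for every $s'\in E(S_u)$. So for these leaves $a_{s',k}=\delta_{s,s'}\delta_{h,k}$, which proves the claim.

Call $(f,p)\in Z_S$ \emph{regular} if, for its array $a$, there is $b$ such that the forms \eqref{ell} with $z_s=b_sx_0$ are independent. This is an open condition, and by Lemma \ref{rank} it holds somewhere. The $y$-coefficients of these forms are the entries of the Jacobian matrix of the equations of $T$ at the solution $p\circ q$. At a regular pair this matrix has rank $|V(T)|$. So $p\circ q$ is an isolated solution on $T$, and $p$ is an isolated solution on $S$. Therefore $Z_S\to W$ is generically finite onto its image, and $H_S$ is an irreducible hypersurface. Let $\eta_S$ be an irreducible equation for it.

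\emph{Step 2: the components.} Clearly $R_T$ vanishes on $H_S$ for $S\preceq T$. Take $\B$ from Proposition \ref{generic} with $T'=T$. By (i) and (ii), every zero of $R_T$ outside $\B$ lies in some $H_S$ with $S\preceq T$. So these are all the components of the hypersurface $R_T=0$.

Suppose that $H_S=H_{S'}$ for admissible trees $S,S'$ satisfying Assumption 1. A general point of this hypersurface has proper solutions on $S$ and on $S'$, whose patterns are $S$ and $S'$. Proposition \ref{generic}(ii), applied to $S$ and $S'$, shows that they are isomorphic.

\emph{Step 3: the multiplicities.} Choose a regular pair $(f,p)\in Z_S$ with $f\notin\B$, and a corresponding vector $b$. By Proposition \ref{generic}(i) and (iii), $p\circ q$ is the only projective zero of the system of $T$. Using the $\theta_s$, choose $g\in W$ with $g_{c(s)}(p(s))=b_s$ for all $s$. By Lemma \ref{simple}, $R_T(f+tg)$ has a simple zero at $t=0$. Hence $\eta_S^2$ does not divide $R_T$, and $R_T$ is a nonzero constant times $\prod_{S\preceq T}\eta_S$.

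\emph{Step 4: the formula.} The same conclusion holds for every $Q\preceq T$. By M\"obius inversion, $\Delta_S$ computed over $K$ is a nonzero constant times $\eta_S$. Taking $K=\C$, we see that $\Delta_S$ is a polynomial with rational coefficients. Each $R_Q$ is primitive by Theorem \ref{vanish}, so $\Delta_S$ has integer coefficients by Gauss's lemma. After clearing denominators, \eqref{delta} can be reduced modulo any prime, so $\Delta_S$ is irreducible over every $K$.

The product formula is the inverse of \eqref{delta}. Finally, $R_Q$ has degree $\sum_{c(e)=i}D(Q)/d_i=\partial D(Q)/\partial d_i$ in the coefficients of $f_i$, which gives the degree of $\Delta_S$. The last assertion follows from Proposition \ref{iter}, Corollary \ref{unique} and Theorem \ref{vanish}.
\end{proof}

The theorem also covers the case where some variables are not eliminated. Let $f_i$ be generic of total degree $d_i$ in $x_1,\dots,x_n$ and further variables $z$. Translation by $z$ induces an automorphism of the ring generated by $z$ and the coefficients. It turns the coefficients of the $f_i$ with respect to $x$ into distinct indeterminates. So the $\Delta_S$ remain irreducible and distinct.

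\section{Successive elimination}

The usual way to eliminate $x_1,\dots,x_n$ from $f_0,\dots,f_n$ takes one pivot at each step:
\[g_{0,j}=f_j,\qquad g_{k+1,j}=\Res_{x_{k+1}}(g_{k,k},g_{k,j})\quad(j>k).\]
This is how equational constraints are propagated in \cite[Section 4]{DEMU}. Let $P_{k,j}$ be the tree of $g_{k,j}$, and write $\mathcal E(f_0,\dots,f_n)=g_{n,n}$. In $P_{k,j}$ the label $j$ occurs once, and the other labels are less than $k$. In $P_{n,n}$ the repeated labels are $0,\dots,n-2$.

Define integers $N_k(r)$ for $r\ge1$ recursively by
\begin{equation}\label{N}
N_0(r)=1,\qquad N_{k+1}(r)=\sum_{\pi}\prod_{Y\in\pi}N_k(|Y|+1),
\end{equation}
where $\pi$ runs over the set partitions of $[r]$.

\begin{thm}\label{count}
If $d_0,\dots,d_{n-2}\ge n$, then $\mathcal E(f_0,\dots,f_n)$ is a product of exactly $N_n(1)$ distinct absolutely irreducible polynomials. For $n\ge2$ we have $N_n(1)\ge2^{2^{n-2}}$.
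\end{thm}

\begin{proof}
The forest $\Phi_{k,r}=P_{k,k}\sqcup\dots\sqcup P_{k,k+r-1}$ is positive of excess $r$. We show by induction on $k$ that it is independent, and that exactly $N_k(r)$ equivalence relations on it give quotients of excess $r$. This is clear for $k=0$.

A quotient of $\Phi_{k+1,r}$ is given by a partition $\pi$ of the roots and, for each block $Y$, a quotient $Q_Y$ of the forest below $Y$. Its excess is $\sum_Y(\chi(Q_Y)-1)$. The forest below $Y$ consists of $|Y|$ copies of $P_{k,k}$ and $|Y|$ trees $P_{k,j}$ with distinct $j>k$. Keeping only one copy of $P_{k,k}$, we obtain $\Phi_{k,|Y|+1}$ up to renaming labels. Let $Q'_Y$ be its image in $Q_Y$. By Lemma \ref{pos} and induction,
\[\chi(Q_Y)\ge\chi(Q'_Y)\ge|Y|+1.\]
Hence $\Phi_{k+1,r}$ is independent. The quotient has excess $r$ if and only if $Q_Y=Q'_Y$ and $\chi(Q'_Y)=|Y|+1$ for all $Y$. In that case $Q_Y$ is independent, so by Corollary \ref{unique} the other copies of $P_{k,k}$ map to it in the same way as the first. Conversely, every quotient of $\Phi_{k,|Y|+1}$ of excess $|Y|+1$ extends in this way. This gives \eqref{N}.

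Now apply Theorem \ref{main} to $P_{n,n}=\Phi_{n,1}$. The lower bound follows from $N_2(1)=2$ and $N_{n+1}(1)=N_n(2)\ge N_{n-1}(2)^2=N_n(1)^2$.
\end{proof}

\begin{cor}
If all $d_i\ge n$, then
\[\Res(F_0,\dots,F_n)=\pm\gcd\big(\mathcal E(f_0,f_1,\dots,f_n),\ \mathcal E(f_n,\dots,f_1,f_0)\big).\]
\end{cor}

\begin{proof}
In the first tree, every vertex of height $1$ has a child labelled $0$. In the second, the label $0$ occurs once. So a common quotient has only one vertex of height $1$, and equals $\Pi$. This tree has excess $1$, and $\Delta_\Pi=R_\Pi=\pm\Res(F_0,\dots,F_n)$. Apply Theorem \ref{main}.
\end{proof}

\begin{exm}
By \eqref{N}, $N_n(1)=1,2,9,134,20499$ for $n=1,\dots,5$. The case $n=2$ recovers the two factors in \cite[Section 3]{BM}.

For $n=3$, write each vertex of height $1$ as the string of its labels, and each vertex of height $2$ as a pair of brackets. Thus $P_{3,3}=[01,02][01,03]$. With $a=d_0$ and $b=d_1$, the nine factors are as follows.
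\[
\begin{array}{l|l}
S&\omega(S)/(d_2d_3)\\ \hline
{[0123]}&ab\\
{[012,03]},\ \ [013,02],\ \ [01,023]&ab(a-1)\\
{[01,02,03]}&ab(a-1)(a-2)\\
{[012][013]}&ab(ab-1)\\
{[012][01,03]},\ \ [01,02][013]&ab(ab-1)(a-1)\\
{[01,02][01,03]}&ab(ab-1)(a-1)^2
\end{array}
\]
On the other hand, $[01,02][01,12]$ has the quotient $[012]$ of excess $0$, so its iterated resultant is zero.
\end{exm}

\begin{exm}\label{sharp}
The bound $n$ in Assumption 1 cannot be replaced by $n-1$ for any $n\ge2$. Let $d_0=n-1$ and $d_i\ge n$ for $i\ge1$, and let $\gamma$ be the coefficient of $x_1^{n-1}$ in $f_0$. For a general tuple with $\gamma=0$, the other $n-1$ coefficients of $f_0$ with respect to $x_1$ have a common zero $\xi=(\xi_2,\dots,\xi_n)$. Give the value $\xi_h$ to all vertices of $P_{n,n}$ of height $h\ge2$. Give each vertex with children labelled $0$ and $j$ any root of $f_j(x_1,\xi)$. This yields at least two solutions.

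The resultant vanishes on the linear space of all systems passing through either solution, and these two spaces together span the space of all systems. So its differential vanishes at our system. Hence $\mathcal E$ and its differential vanish on the hyperplane $\gamma=0$, and $\gamma^2$ divides the nonzero polynomial $\mathcal E(f_0,\dots,f_n)$.
\end{exm}

\section{Iterated discriminants}

We now turn to Han's conjecture. Let $f$ be the generic form of degree $d\ge2$ in $x_1,\dots,x_n$, where $n\ge2$. We work in the polynomial ring over $\Z$ in the $x_i$ and the coefficients of $f$, and take zero sets over $\C$. Let $\sqf(G)$ be the product of the distinct nonconstant irreducible factors of $G$. Put
\[\IR_i(G)=\Res_{x_i}\big(\sqf(G),\partial_i\,\sqf(G)\big)\]
if $G$ involves $x_i$, and $\IR_i(G)=G$ otherwise. Following \cite{Han}, define for $I\subseteq[n]$
\[\Hp_\varnothing=f,\qquad \Hp_I=\gcd\big(\IR_i(\Hp_{I\setminus\{i\}})\colon i\in I\big).\]
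Han conjectured in \cite[Section 2]{Han} that $\Hp_{[n]}$ is the discriminant $\Disc(f)$.

We use three classical facts; see \cite[Chapters 1 and 13]{GKZ}.
\begin{enumerate}
\item[(D1)] The discriminant of forms of degree $d$ in $k$ variables is a primitive integer polynomial, irreducible over $\C$, which vanishes exactly on singular forms. A linear substitution $M$ multiplies it by $(\det M)^{d(d-1)^{k-1}}$. For $k=1$ it is the coefficient of the form.
\item[(D2)] If $g$ is singular at $p$, then the differential of $\Disc$ at $g$ vanishes on all forms that vanish at $p$.
\item[(D3)] The dual variety of a smooth hypersurface of degree $d$ in $\mathbb P^k$ is a hypersurface of degree $d(d-1)^{k-1}$.
\end{enumerate}

For $I\ne\varnothing$, let $A_I$ be the discriminant of the form obtained from $f$ by setting $x_j=0$ for $j\notin I$, and put $A_\varnothing=1$. For $I\neq[n]$, let $f_I$ be obtained from $f$ by replacing $x_j$ with $tx_j$ for $j\notin I$. Let $B_I$ be the discriminant of $f_I$ as a form in $t$ and $x_I=(x_i)_{i\in I}$. Thus $B_\varnothing=f$. By (D1), $B_I$ is homogeneous of degree $d(d-1)^{|I|}$ in the $x_j$ with $j\notin I$. The coefficient of the pure power of $x_j$ in it is $A_{I\cup\{j\}}$.

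\begin{lem}\label{B}
If $|I|\le n-2$, then $B_I$ is irreducible. If $I=[n]\setminus\{j\}$, then $\sqf(B_I)=\pm x_j\Disc(f)$.
\end{lem}

\begin{proof}
The second statement follows from the description above. For the first, fix $j\notin I$ and invert $x_j$. Replace the $j$-th standard basis vector by the vector with entries $x_k$ for $k\notin I$ and $0$ for $k\in I$. This change of basis induces an automorphism of the localized ring taking $A_{I\cup\{j\}}$ to $B_I$. So $B_I$ is irreducible up to a power of $x_j$. It is not divisible by $x_j$, because it contains a pure power of another variable $x_k$.
\end{proof}

\begin{prop}\label{HI}
For every $I\ne[n]$, we have $\sqf(\Hp_I)=\pm\sqf(A_IB_I)$.
\end{prop}

\begin{proof}
We use induction on $|I|$, the case $I=\varnothing$ being clear. Let $i\in I$, $J=I\setminus\{i\}$ and $N=d(d-1)^{|J|}$. By induction and Lemma \ref{B}, $\sqf(\Hp_J)=\pm A_JB_J$. Hence
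\[G_i:=\IR_i(\Hp_J)=\pm A_J^{2N-1}A_I\,{\rm disc}_{x_i}(B_J)\neq0.\]
We must show that $\Hp_I=\gcd(G_i\colon i\in I)$ and $A_IB_I$ have the same zero set.

A choice of complex values for the coefficients of $f$ and the $x_j$ with $j\notin I$ gives a form $g=f_I$ in $t,x_I$. Let $g_s$ be its restriction to the hyperplane $x_i=st$. Then $B_J$ evaluated at $x_i=s$ is $\delta(s)=\Disc(g_s)$.

Clearly $G_i$ vanishes where $A_I=0$. Suppose that $B_I=0$ and $A_I\ne0$. Then $g$ has a singular point with $t\ne0$, lying on a hyperplane $x_i=s_0t$. At this point $g_{s_0}$ is singular and $\partial g_s/\partial s=t\,\partial_ig$ vanishes. By (D2), $s_0$ is a multiple root of $\delta$, so $G_i=0$. Thus $\sqf(A_IB_I)$ divides every $G_i$, and divides $\Hp_I$.

Conversely, let $Y$ be an irreducible component of the zero set of $\Hp_I$. It is a component of the zero set of every $G_i$. The group $\Gamma={\rm GL}_{|I|}(\C)$ acts on $f$ by substitutions in $x_I$. Let $\Gamma_i$ be the subgroup sending $x_i$ to a multiple of itself. By (D1), an element of $\Gamma_i$ multiplies $A_J$, $A_I$ and $\delta$ by nonzero constants and rescales $s$. So it preserves the zero set of $G_i$. Since $\Gamma_i$ is connected, it preserves $Y$. The subgroups $\Gamma_i$ together contain all diagonal and elementary matrices, so $\Gamma$ preserves $Y$.

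Suppose that $A_IB_I\ne0$ at some point of $Y$. Then the hypersurface $g=0$ and its section by $t=0$ are smooth. By (D3), the dual hypersurface has degree $N$, and it does not contain the point corresponding to $t=0$. In characteristic zero, a general line through this point meets it in $N$ distinct points. So for a general linear form $\ell$ in $x_I$, exactly $N$ of the hyperplanes $\ell=st$ are tangent. If $J\neq\varnothing$, the section by $t=\ell=0$ is also smooth, by Bertini's theorem. An element of $\Gamma$ that makes $\ell$ the coordinate $x_i$ therefore moves our point to one where $G_i\ne0$. This contradicts the invariance of $Y$. Hence $A_IB_I$ vanishes on $Y$.
\end{proof}

\begin{thm}\label{han}
For the generic form $f$ of degree $d\ge2$ in $n\ge2$ variables, $\Hp_{[n]}=\pm\Disc(f)$.
\end{thm}

\begin{proof}
Let $J=[n]\setminus\{i\}$. By Lemma \ref{B} and Proposition \ref{HI}, $\sqf(\Hp_J)=\pm x_iA_J\Disc(f)$. This has degree one in $x_i$, so $\IR_i(\Hp_J)=\pm A_J\Disc(f)$. The polynomials $A_J$ for the $n$ choices of $i$ are irreducible and distinct. So the greatest common divisor is $\pm\Disc(f)$.
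\end{proof}

\section{Conclusion}

Under Assumption 1, the irreducible factors of an iterated resultant of any depth, their degrees and their number can be read from the quotients of its tree. The vanishing criterion holds in all degrees. When a repeated polynomial has degree less than $n$, multiple factors can occur by Example \ref{sharp}, and we do not determine the factorization in that range. For iterated discriminants we find the factors of Han's polynomials, but not all the factors arising from a single order of elimination.

Some of our tools have counterparts elsewhere. The excess is the negative of Hrushovski's predimension, which Chapuis, Hrushovski, Koiran and Poizat \cite{CHKP} used to describe configurations on generic plane curves of large degree. Lov\'asz and Yemini \cite{LY} applied Dilworth truncation to compute the rank of a Jacobian matrix in rigidity theory. Bus\'e and Karasoulou \cite{BK} decomposed the resultant of a symmetric system according to which coordinates coincide. The proof of Proposition \ref{HI} uses the classical construction of Lefschetz pencils.

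\end{document}
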